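\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\saw}[1]{(\!(#1)\!)}
\renewcommand{\refname}{Bibliography}

\title{On concordance of links at infinity of algebraic plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ha \cite{H} and Neumann and Le Van Thanh \cite{NL} proved that the isotopy
class of the link at infinity of a reduced plane curve decides whether the
curve is regular at infinity. We show that the topological concordance class
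already decides this, by an explicit test on the linking numbers and
signatures of the components. We then prove the stronger statement that
concordant links at infinity are isotopic. In three or more variables not even
the isotopy class of the link decides regularity.
\end{abstract}

\section{Introduction}

Let $V=P^{-1}(0)\subset\C^2$ be defined by a reduced nonconstant polynomial
$P$, and let $L=K_1\cup\dots\cup K_r$ be its \emph{link at infinity}, cut out
by a large sphere. Links are oriented and their components are numbered. The
curve is \emph{regular at infinity} if, for some disk $U$ about $0$, the map
$P\colon P^{-1}(U)\to U$ is a smoothly trivial fibration outside a compact set.

We need the description of $L$ by an \emph{RPI splice diagram} $\Omega$, taken
from \cite{N1} and \cite{EN}. This is a tree with a root $o$, directed away
from $o$. Its vertices are leaves, nodes, and arrowheads $1,\dots,r$. At a node
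$v$ the outgoing edges have positive weights, of which at most one exceeds $1$.
Their product is $p_v$, and the incoming edge has a weight $q_v\in\Z$ prime to
$p_v$. Apart from the root, we suppress vertices of valency $2$ and leaves of
weight $1$. If the root has several outgoing edges we count it as a node with
$p_o=q_o=1$; otherwise it is a leaf. The link is built from the unknot by
cabling: at $v$, the outgoing edges of weight $1$ follow parallel
$(p_v,q_v)$-cables of the incoming knot, and an outgoing edge of larger weight
follows the incoming knot itself. We write $C_{p,q}$ for the $(p,q)$-cable of a
knot $C$, with winding number $p$.

Each node or leaf $w$ has a virtual component $S_w$. Linking numbers obey the
\emph{product rule}: multiply the weights adjacent to, but not on, the path
between the two vertices. Put
\[
m_{ij}=\lk(K_i,K_j),\qquad \ell_w=\bigl(\lk(S_w,K_i)\bigr)_i\in\Z^r,\qquad
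b_w=\lk(S_w,S_o),\qquad b_i=\lk(K_i,S_o),
\]
with $b_o=1$. For a node $v$ put $\alpha(v)=p_vq_v/b_v^2$. The reverse Puiseux
inequalities say that $\alpha$ \emph{decreases strictly away from the root}. If
$\wedge$ denotes the last node common to two paths from the root, the product
rule gives
\begin{equation}\label{lk}
\ell_{v,i}=b_vb_i\,\alpha(v\wedge i),\qquad m_{ij}=b_ib_j\,\alpha(i\wedge j),
\end{equation}
and $\ell_w=\ell_v/p_v$ for a leaf $w$ on an outgoing edge of $v$.

The main theorem of \cite{NL}, conjectured in \cite{N1} and also proved in
\cite{H}, says that $V$ is regular at infinity if and only if
$l_w:=\sum_i\ell_{w,i}\ge0$ for all $w$, a condition that depends only on the
isotopy class of $L$. The isotopy class also determines the link at infinity of
a general fibre of $P$ (\cite{NL}, \cite{N2}) and the Milnor fibres at infinity
with their monodromy \cite{NN}. Other criteria for regularity are compared in
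\cite{D}. Our purpose is to replace isotopy by \emph{concordance}, by which we
mean that corresponding components cobound disjoint, locally flat, topological
annuli in $S^3\times[0,1]$.

\begin{definition}
For a knot $K$ let $\sigma_K(\theta)$ be the Levine--Tristram signature at
$e^{2\pi i\theta}$, with the sign for which the positive trefoil has signature
$-2$. Signature functions that agree almost everywhere are regarded as equal.
For $n\ge1$ put
\[
c_K(n)=\pi n\int_0^1\sigma_K(\theta)\cos(2\pi n\theta)\,d\theta .
\]
If $K$ is an iterated torus knot, then $c_K(1)$ is either $0$ or $\cot(\pi/N)$
for an integer $N$ with $|N|\ge6$ (Lemma \ref{fourier}). We put $N(K)=0$ or
$N(K)=N$ accordingly.
\end{definition}

Linking numbers and signature functions are concordance invariants. The
following test therefore shows that regularity at infinity is one too. Write
$m_i=\sum_{j\ne i}m_{ij}$.

\begin{theorem}\label{test}
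The curve $V$ is regular at infinity if and only if both of the following hold:
\begin{enumerate}
\item[\rm(a)] $m_i+N(K_i)\ge0$ for all $i$;
\item[\rm(b)] $m_i+m_{ij}m_{ik}/m_{jk}\ge0$ whenever $m_{ij}<0<m_{ik}$
(in which case $m_{jk}>0$).
\end{enumerate}
\end{theorem}

Both kinds of invariant are needed. The curves $(xy-1)^2=y$ and $y(y-x^4)=0$
each have two branches at infinity with linking number $4$, and only the second
is regular. The curves $x(xy-1)=0$ and $xy(x-y)=0$ each give three unknots, and
again only the second is regular.

Our main result is that concordance loses no information at all. Let $\Delta_L$
be the Alexander polynomial of $L$ in $r$ variables.

\begin{theorem}\label{main}
Let $L$ and $L'$ be the links at infinity of two reduced plane curves, each
with $r$ components. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $L$ and $L'$ are isotopic.
\item[\rm(2)] $L$ and $L'$ are concordant.
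\item[\rm(3)] $m_{ij}=m'_{ij}$ for all $i\ne j$, $\sigma_{K_i}=\sigma_{K'_i}$
for all $i$, and $\Delta_L\Delta_{L'}$ is a square up to a unit.
\end{enumerate}
\end{theorem}

By \cite[Theorem 1]{N1}, a nonsingular curve that is regular at infinity is
determined up to proper isotopy by its link. Together with the results quoted
above this gives:

\begin{corollary}
The concordance class of $L$ determines the link at infinity of a general fibre
of $P$. If $V$ is nonsingular and regular at infinity, then every nonsingular
curve whose link at infinity is concordant to $L$ is properly isotopic to $V$.
\end{corollary}

The closest earlier results concern links of singularities. L\^e \cite{Le}
proved that concordant algebraic knots are isotopic. An algebraic link is
determined by its components and their linking numbers (Zariski, Lejeune), and
also by its Alexander polynomial \cite{Y}. These last two statements fail at
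infinity. The curves $y(y-x^2)=0$ and $x^2y=1$ give different links of two
unknots with linking number $2$. The curves $y^3=x^4$ and $(y^3-x^2)^2=x$ give
the torus knot $T(3,4)$ and the $(2,3)$-cable of the trefoil, which have the
same Alexander polynomial. At infinity, Rudolph \cite{R1} showed that a slice
knot is trivial, and Cimasoni \cite{C} computed the Alexander modules of
regular links. Our proof combines Litherland's signature formulae \cite{Li},
the Alexander polynomial formula of \cite{EN}, and the approximate roots of
Abhyankar and Moh \cite{AM1}.

Finally, the link at infinity and regularity at infinity are defined in the
same way for hypersurfaces in $\C^n$, and we show that the theorem of \cite{NL}
does not extend to any $n\ge 3$.

\begin{theorem}\label{high}
For every $n\ge3$ there are two nonsingular irreducible hypersurfaces in $\C^n$
with isotopic links at infinity, of which exactly one is regular at infinity.
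\end{theorem}

The examples are cylinders over plane curves. We make no claim about
polynomials with isolated singularities at infinity.

\section{Proof of Theorem \ref{test}}

Put $\ct(s)=\cot\pi s$ for $s\notin\Z$ and $\ct(s)=0$ for $s\in\Z$. Let
$\mathbf 1_{a|n}$ be $1$ if $a$ divides $n$ and $0$ otherwise. The first lemma
is a Fourier series form of Litherland's formulae; Borodzik \cite{B} computed
the corresponding Fourier transform.

\begin{lemma}\label{fourier}
If $K=C_{p,q}$ with $p\ge2$, then
\begin{equation}\label{cn}
c_K(n)=\ct\Bigl(\frac n{pq}\Bigr)-q\,\mathbf 1_{q|n}\ct\Bigl(\frac np\Bigr)
+p\,\mathbf 1_{p|n}\Bigl(c_C\Bigl(\frac np\Bigr)-\ct\Bigl(\frac nq\Bigr)\Bigr).
\end{equation}
In particular $c_K(1)=\cot(\pi/pq)$ if $|q|\ge2$, and $c_K(1)=0$ if $|q|=1$.
\end{lemma}

\begin{proof}
By \cite{Li},
\begin{equation}\label{cable}
\sigma_K(\theta)=\sigma_C(p\theta)+\sigma_{T(p,q)}(\theta).
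\end{equation}
The first summand contributes $p\,\mathbf 1_{p|n}c_C(n/p)$. For the second we
may assume $q>0$, since it changes sign with $q$. Again by \cite{Li} (see also
\cite[Proposition 1.1]{BO}), the jumps of $\sigma_{T(p,q)}$ occur at the points
$s=a/p+b/q$ modulo $1$, where $0<a<p$ and $0<b<q$. The jump is $+2$ if $s<1$
and $-2$ if $s>1$. In terms of the sawtooth function it is
$-4\bigl(\saw{a/p}+\saw{b/q}-\saw{s}\bigr)$, and this expression vanishes if
$a=0$ or $b=0$. Integration by parts gives
\[
c_{T(p,q)}(n)=2\sum_{a\bmod p}\ \sum_{b\bmod q}
\bigl(\saw{a/p}+\saw{b/q}-\saw{s}\bigr)\sin 2\pi ns .
\]
Now apply $\sum_{k\bmod M}\saw{k/M}\sin(2\pi nk/M)=-\frac12\ct(n/M)$ with
$M=p$, $q$ and $pq$.
\end{proof}

If $r\ge2$, let $v_0$ be the last node common to the paths to all the
arrowheads. The \emph{trunk nodes} are the nodes before $v_0$, or all nodes if
$r=1$. Let $A$ be the knot obtained from the unknot by their cablings. Call a
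knot \emph{proper} if it is obtained from the unknot by a possibly empty
sequence of cablings with $p,q\ge2$. The next lemma uses the fact that $\Omega$
comes from a polynomial. For $r=1$ it is part of the theory of Abhyankar and
Moh, whose method we follow.

\begin{lemma}\label{trunk}
{\rm(i)} Every trunk node has $q_v>0$, and $A$ is proper.

{\rm(ii)} If $v_0$ has exactly two outgoing edges, $p_{v_0}\ge2$ and
$q_{v_0}=1$, then $A$ is trivial.

{\rm(iii)} If $q_{v_0}\le0$, then $q_{v_0}=0$ and there is no node beyond
$v_0$. Thus $L$ consists of $r$ parallel copies of $A$ with all $m_{ij}=0$.
\end{lemma}

\begin{proof}
Let $v\ne o$ be a trunk node or $v_0$. Put $p=p_v$, $q=q_v$, $b=b_v/p$, and let
$A_v$ be the knot given by the nodes before $v$. Choose linear coordinates in
which $P$ is monic in $y$ of degree $d=\deg P$. Its roots are Puiseux series in
descending powers of $x$, algebraic over $F=\C((1/x))$.

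We recall the dictionary between Puiseux series and splice diagrams. The node
$v$ corresponds to a disk $D=\{\eta:\deg(\eta-\eta_0)\le\gamma\}$. Here
$\eta_0$ is a finite sum of terms with exponents greater than $\gamma$, it has
$b$ conjugates over $F$, and $p$ is the denominator of $b\gamma$. The $b$
conjugates of $D$ are disjoint. For $0\ne h\in F[y]$ write
\[
h(x,\eta_0+\tau x^\gamma)=h^*(\tau)\,x^{\nu(h)}+\text{lower powers of }x,
\qquad h^*\ne0 .
\]
The zeros of $h^*$ are the coefficients of $x^\gamma$ in the roots of $h$ lying
in $D$. The zeros of $P^*$, modulo $p$-th roots of unity, correspond to the
outgoing edges at $v$ that lead to arrowheads, and $\tau=0$ belongs to the edge
of weight $p$. Finally $q=bp\,\nu(\varphi_0)$, where $\varphi_0$ is the minimal
polynomial of $\eta_0$.

All arrowheads lie beyond $v$, so $P$ has $n=d/b$ roots in $D$ and
$\deg P^*=n$. A polynomial $h$ of degree less than $b$ has no root in $D$, so
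$h^*$ is constant. Call $\varphi\in F[y]$ \emph{good} if it is monic of degree
$b$ and $\deg\varphi^*=1$. For example, $\varphi_0$ is good. Given a good
$\varphi$, expand
\[
P=\varphi^n+a_1\varphi^{n-1}+\dots+a_n,\qquad \deg_y a_k<b .
\]
The leading coefficients of the nonzero terms have distinct degrees in $\tau$,
so they do not cancel. Hence $\nu(P)=n\nu(\varphi)$ and
$\nu(a_k)\le k\nu(\varphi)$. It follows that $\varphi+a_1/n$ is again good.
Finitely many such Tschirnhausen steps lead to the approximate root $g$, for
which $a_1=0$, and $g$ lies in $\C[x,y]$ \cite{AM1}. Thus $g$ is good,
$\nu(g)=q/bp$, and the $a_k$ belonging to $g$ are polynomials. The root of $g$
in $D$ has exactly $b$ conjugates. So the curve $g=0$ has one place at
infinity, at which $x$ has a pole of order $b$, and its knot at infinity is
$A_v$.

Suppose that $p\ge2$ and that exactly one outgoing edge at $v$ has weight $1$.
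Then $P^*$ is a constant multiple of $\tau^k(\tau^p-c)^{k'}$ with $c\ne0$ and
$k'\ge1$, so it contains the monomial $\tau^{n-p}$. Also $g^*$ is a multiple of
$\tau$, since otherwise the root of $g$ would have at least $bp$ conjugates.
Therefore $a_p\neq0$ and $\nu(a_p)=p\nu(g)=q/b$. As $a_p^*$ is constant, $a_p$
restricts to a nonzero regular function on $g=0$ with pole order $q$ at
infinity. Hence $q\ge0$, and $q\ne0$ by coprimality. If $q=1$, this function
maps the curve $g=0$ isomorphically onto $\C$. The curve is then equivalent to
a line under an automorphism of $\C^2$ (\cite{AM2}, \cite{S}), so $A_v$ and its
$(p,1)$-cable are trivial. This proves (i) and (ii).

Now let $v=v_0$ and $q\le0$. Then $\nu(g)\le0$, so $g$ is bounded on $V$, and
hence constant on each irreducible component. Every root of $P$ has at least
$b$ conjugates. So each component is a whole fibre of $g$ and has one branch at
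infinity, with exactly $b$ conjugates. Distinct fibres are disjoint, so all
$m_{ij}$ vanish. By \eqref{lk}, $q=0$ and $i\wedge j=v_0$ for all $i\ne j$. A
node beyond $v_0$ would raise the number of conjugates, so there is none.
\end{proof}

Call a node the \emph{tip} of $K_i$ if it has just two outgoing edges, one
ending at a leaf and the other at the arrowhead $i$. Its weights $(p,q)$ then
satisfy $p\ge2$ and $pq=b_i^2\alpha(v)$, and $p$ divides every $m_{ij}$. The
tip is \emph{negative} if $q<0$.

\begin{proof}[Proof of Theorem \ref{test}]
If $\Omega$ has no node, $V$ is a line and there is nothing to prove. Otherwise
let $v_i$ be the node adjacent to $i$, and put $e_i=b_i^2\alpha(v_i)$. By
\eqref{lk}, $l_v/b_v$ does not increase as the node $v$ moves away from the
root, and at $v_i$ it equals $(m_i+e_i)/b_i$. At a leaf other than the root,
$l_w$ has the same sign as at the adjacent node, and $l_o>0$. By \cite{NL},
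then, $V$ is regular at infinity if and only if $m_i+e_i\ge0$ for all $i$.

If $m_{ij}<0<m_{ik}$, then $i\wedge k$ precedes $i\wedge j$. So
$j\wedge k=i\wedge k$ and $m_{jk}>0$, and
\begin{equation}\label{triple}
m_{ij}m_{ik}/m_{jk}=b_i^2\alpha(i\wedge j)\ge e_i,
\quad\text{with equality exactly when } i\wedge j=v_i .
\end{equation}
Note also that $e_i\ge0$ implies $m_i\ge0$.

Suppose that $V$ is regular at infinity. Then (b) follows from \eqref{triple}.
Also $m_i\ge0$ whatever the sign of $e_i$, which is (a) when $N(K_i)=0$. If
$N(K_i)\ne0$, let $u$ be the last node at which $K_i$ is cabled with $p_u\ge2$.
Lemma \ref{fourier} gives $N(K_i)=p_uq_u=b_i^2\alpha(u)\ge e_i$, and (a)
follows.

Conversely, suppose $m_i+e_i<0$. Then $e_i<0$. By Lemma \ref{trunk} we have
$r\ge2$ and $\alpha(v_0)>0$, so $m_{ik}>0$ for some $k$. If $v_i=i\wedge j$ for
some $j$, then (b) fails by \eqref{triple}. Otherwise $v_i$ is a negative tip,
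with weights $(p,q)$. If $q\le-2$, then $N(K_i)=e_i$ and (a) fails. If $q=-1$,
then $N(K_i)=0$, and $m_i$ is a multiple of $p$ smaller than $p$. Either
$m_i<0$ and (a) fails, or $m_i=0$. In the last case some $m_{ij}$ is negative,
and (b) fails.
\end{proof}

\section{Proof of Theorem \ref{main}}

Write $t^\ell=t_1^{\ell_1}\cdots t_r^{\ell_r}$ and $[n](s)=(s^n-1)/(s-1)$. By
\cite[Theorem 12.1]{EN}, for $r\ge2$ we have, up to a unit,
\begin{equation}\label{alex}
\Delta_L=\prod_w(t^{\ell_w}-1)^{\delta_w-2},
\end{equation}
where $w$ runs over the nodes and leaves and $\delta_w$ is the valency. For
$r=1$ there is an extra factor $t-1$. In the situation of Lemma
\ref{trunk}(iii) we have $\Delta_L=0$. In all other cases every $\ell_w$ has a
positive coordinate.

Consider a product $G=\prod(t^\ell-1)^{n_\ell}$ over nonzero integer vectors
$\ell$ taken up to sign, and let $\Sigma(G)$ be the set of $\ell$ with $n_\ell$
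odd. The irreducible factors of $G$ are cyclotomic polynomials $\Phi_k(t^e)$
with $e$ primitive, of multiplicity $\sum_{k|n}n_{ne}$. So $\Sigma(G)$ is well
defined, and $GG'$ is a square up to a unit if and only if
$\Sigma(G)=\Sigma(G')$.

Clearly (1) implies (2). If concordant links have nonzero Alexander
polynomials, then $\Delta_Lf\bar f=\Delta_{L'}g\bar g$ up to a unit, for some
nonzero Laurent polynomials $f$ and $g$; the bar inverts the variables. This is
proved in \cite{FM} and \cite{Ka}; see \cite{Ki} for the topological category.
Each $\Phi_k(t^e)$ is self-conjugate up to a unit, so (2) implies (3). The rest
of this section shows that (3) implies (1).

Let $\mathcal B$ be the set of knots $A_{p,1}$ with $A$ proper and $p\ge1$. It
contains the proper knots.

\begin{lemma}\label{knots}
{\rm(i)} Let $C$ and $C'$ be iterated torus knots, possibly trivial, and let
$p,p',|q|,|q'|\ge2$. If $C_{p,q}$ and $C'_{p',q'}$ have the same signature
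function, then $pq=p'q'$, and $p'=p$ or $p'=|q|$.

{\rm(ii)} Two knots in $\mathcal B$ with the same signature function are
isotopic.

{\rm(iii)} If $B\in\mathcal B$, $\lambda\ge1$ and $\Delta_B(s)\,[\lambda](s)$
is a square up to a unit, then $\lambda=1$ and $B$ is trivial.
\end{lemma}

\begin{proof}
(i) We compare \eqref{cn} for the two knots. Taking $n=1$ gives $pq=p'q'$.
Passing to mirror images, we may assume $q,q'>0$. Suppose $p\ne p'$. By
symmetry we may take $p<p'$, so that $q>q'$. If $p\nmid q'$, then $n=q'$ gives
$\ct(q'/p')=0$, which is impossible as $p'>2$. So $q'=kp$ and $q=kp'$ for an
integer $k$. If $k\ge2$, then $n=p$ gives $c_C(1)=\ct(p/q)$, where $0<p/q<1/2$.
Thus $q/p=N(C)$ is an integer, contrary to coprimality. Hence $k=1$.

(ii) The only proper knot with $c_K(1)=0$ is the unknot. Let $C_{p,q}$ and
$C'_{p',q'}$ be nontrivial proper knots with the same signature function. By
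(i) and \eqref{cable}, $\sigma_C(p\theta)=\sigma_{C'}(p'\theta)$. If $p=p'$ we
finish by induction. Otherwise $p'=q$ is prime to $p$, and the Fourier
coefficients of orders $p$ and $p'$ give $c_C(1)=c_{C'}(1)=0$. Both knots are
then $T(p,q)$. Finally, if $B=A_{p,1}$ with $A$ proper and nontrivial, then
$\sigma_B(\theta)=\sigma_A(p\theta)$, and $p$ is the least $n$ with
$c_B(n)\ne0$. So $\sigma_B$ determines $p$ and $A$.

(iii) If a prime $k$ divides $\lambda$, then $\Phi_k$ divides $[\lambda]$
exactly once, and it does not divide $\Delta_B$ because $\Delta_B(1)=\pm1$. So
$\lambda=1$. If $A$ is proper and nontrivial, then $\Delta_A$ is $s-1$ times a
product of factors $(s^n-1)^{\pm1}$ with $n\ge2$. Hence
$\Delta_B(s)=\Delta_A(s^p)$ is not a square.
\end{proof}

If $r=1$, or if all $m_{ij}$ vanish, Lemmas \ref{trunk} and \ref{knots}(ii)
prove the theorem. For the remaining case we enlarge the class of diagrams so
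as to allow induction. Call a rooted diagram \emph{admissible} if it has the
properties listed in Section~1, has $r\ge2$ and $\alpha_0:=\alpha(v_0)>0$, and
satisfies (i) and (ii) of Lemma \ref{trunk}. It defines a link in $S^3$,
whether or not it comes from a curve. Its \emph{data} are the $m_{ij}$, the
$\sigma_{K_i}$ and $\Sigma=\Sigma(\Delta_L)$. We must show that admissible
diagrams $\Omega$ and $\Omega'$ with the same data define isotopic links.

A \emph{side} of an admissible diagram is the part beyond one outgoing edge of
$v_0$, provided it contains an arrowhead. There are at least two sides, and
$m_{ik}=b_ib_k\alpha_0>0$ for $i$ and $k$ on different sides.

\begin{lemma}\label{tips}
Let $\Omega$ and $\Omega'$ be admissible with the same data, and let $K_1$ have
a negative tip with weights $(p,q)$ in $\Omega$. Then $L'$ has an admissible
diagram, with at most one node more than $\Omega'$, in which $K'_1$ has a tip
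with weights $(p,q)$.
\end{lemma}

\begin{proof}
The leaf at the given tip has the vector $\Lambda=(q,m_{12}/p,\dots,m_{1r}/p)$.
By \eqref{triple},
\begin{equation}\label{strict}
pq<m_{1j}m_{1k}/m_{jk}\qquad\text{whenever } m_{1j}<0<m_{1k}.
\end{equation}
We first find all vertices $w$, in either diagram, with $\ell_w=\pm\Lambda$. In
that diagram choose $k$ on a different side from $1$. Since
$\Lambda_1<0<\Lambda_k$, the vertex $w$ lies on a side. It is a node $u$ or the
leaf at a node $u$, and $\ell_w$ is a positive multiple of
$\bigl(b_j\alpha(u\wedge j)\bigr)_j$.

\emph{First kind: $\ell_w=\Lambda$.} Then $\alpha(u\wedge1)<0$, so $u$ is on
the side of $1$. Comparing coordinates $j$ and $k$ gives
$\alpha(u\wedge j)=\alpha(1\wedge j)$ for all $j\ne1$. If some $j\ne1$ lay
beyond $u$, we would get $u=1\wedge j$, $m_{1j}<0$ and
$pq/m_{1k}=\Lambda_1/\Lambda_k=m_{1j}/m_{jk}$, contrary to \eqref{strict}. So
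$1$ is the only arrowhead beyond $u$.

\emph{Second kind: $\ell_w=-\Lambda$.} Then $\alpha(u\wedge k)<0$, so $u$ is on
the side of $k$. Suppose that some $j\ne1$ is not on this side. Then
$\ell_{w,j}>0$, so $m_{1j}<0$, and
$m_{1j}/pq=\Lambda_j/\Lambda_1=b_j/b_1=m_{jk}/m_{1k}$, again contrary to
\eqref{strict}. So every $j\ne1$ is on the side of $u$, and
$m_{1j}=b_1b_j\alpha_0$. It follows that $\alpha(u\wedge j)$ is independent of
$j\ne1$, so all $j\ne1$ lie beyond $u$.

In both cases $u$ lies on the path from $1$ to $k$. By \eqref{lk}, the number
$\ell_{w,1}\ell_{w,k}/m_{1k}$ equals $p_uq_u$ if $w=u$, and $q_u/p_u$ if $w$ is
the leaf. It also equals $q/p$, which is not an integer. So $w$ is the leaf and
$(p_u,q_u)=(p,q)$.

For the first kind, $\ell_{w,1}$ is $q$ times the product of the leaf weights
at the nodes beyond $u$. So there are no such nodes, and $u$ is the tip of the
first component. For the second kind the product rule gives
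\begin{equation}\label{prod}
|q|=\ell_{w,1}=M_1M_0M_2 .
\end{equation}
Here $M_1$ is the product of the leaf weights on the side of $1$, $M_2$ is the
product of the leaf weights at the nodes strictly between $v_0$ and $u$, and
$M_0$ is $q_{v_0}$ times the leaf weight at $v_0$, if there is one.

In $\Omega$ the second kind cannot occur, because $p$ would divide $M_1$ and
hence $q$. So exactly one vertex of $\Omega$, a leaf, has the vector
$\pm\Lambda$, and $\Lambda\in\Sigma$ by \eqref{alex}. Hence $\Omega'$ has such
a vertex too. If it is of the first kind we are done. Assume it is of the
second kind. From now on $u$, $v_0$ and $A$ refer to $\Omega'$. Let
$C_1\cup C_2$ be the link obtained by replacing each of the two sides of
$\Omega'$ by an arrowhead, with $C_1$ on the side of $1$.

We claim that $M_0=M_2=1$ and that the side of $1$ makes $K'_1$ the
$(|q|,-p)$-cable of $C_1$. If $q=-1$, this is immediate from \eqref{prod}. If
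$q\le-2$, then $c_{K'_1}(1)=c_{K_1}(1)<0$, so the last nontrivial cabling
$(p',q')$ of $K_1'$ has $q'\le-2$. It therefore takes place on the side of $1$.
By \eqref{prod}, $p'$ divides $q$, so $p'\ne p$. Lemma \ref{knots}(i) gives
$(p',q')=(|q|,-p)$, and the claim follows from \eqref{prod}.

Write $K_1=C_{p,q}$. By \eqref{cable},
$\sigma_{C_1}(|q|\theta)=\sigma_C(p\theta)$, and the Fourier coefficient of
order $|q|$ gives $c_{C_1}(1)=0$. Since $M_0=1$, the node $v_0$ has $q_{v_0}=1$
and exactly two outgoing edges. If $p_{v_0}\ge2$, then $A$ is trivial by
admissibility. If $p_{v_0}=1$, then $C_1$ is isotopic to the proper knot $A$,
so $A$ is again trivial. Thus $C_1\cup C_2$ is the positive Hopf link, which we
take to be the coordinate circles in $S^3\subset\C^2$.

A $(p,q)$-cable of one of these circles is a $(|q|,-p)$-cable of the other with
its orientation reversed. So $K'_1$ and the $(p,q)$-cables of $C_2$ created at
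$u$ are regular fibres of one Seifert fibration of $S^3$. The rotation
$(x,y)\mapsto(\bar y,\bar x)$ exchanges $C_1$ and $C_2$ and reverses both. It
takes $K'_1$ to a $(p,q)$-cable of $C_1$, and the other fibres to
$(|q|,-p)$-cables of $C_2$. By an isotopy through disjoint regular fibres, move
the first close to $C_1$ and the others close to $C_2$.

We obtain a new diagram for $L'$ whose root has two outgoing edges. One leads
to a tip of $K'_1$ with weights $(p,q)$. The other leads to the old side of
$u$, with the weights of $u$ changed to $(|q|,-p)$ and with the usual
suppressions if $|q|=1$. On that side $\alpha$ was negative and has been
multiplied by $(p/q)^2$. So the new diagram is admissible.
\end{proof}

We next treat admissible diagrams with all $q_v>0$. Here it is convenient to
forget the root. Let $\Gamma$ be the subtree spanned by the arrowheads, with
its edge weights, and give each node $v$ of $\Gamma$ a label $(B_v,d_v)$ as
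follows.
\begin{itemize}
\item If $v\ne v_0$, then $B_v$ is the unknot and $d_v$ is the leaf weight at
$v$, or $1$ if there is no leaf.
\item If $v=v_0$, with weights $(p,q)$, the label is $(A_{p,q},pq)$ when an
outgoing edge of $v_0$ ends at a leaf, and $(A,q)$ otherwise.
\end{itemize}
The labelled tree determines $L$: attach an edge of weight $d_v$ at each $v$
and splice in the exterior of $B_v$. (Parallel $(p,q)$-cables of $A$ are
parallel copies of $A_{p,q}$ with framing $pq$.) Suppress any node of valency
$2$ with $B_v$ trivial and $d_v=1$. The product rule still holds if $d_v$ is
counted as a weight at $v$, and \eqref{alex} becomes
\begin{equation}\label{core}
\Delta_L=\prod_v\Delta_{B_v}(s_v)\,[d_v](s_v)\,(t^{\ell_v}-1)^{\kappa_v-2},
\qquad s_v=t^{\ell_v/d_v},
\end{equation}
where $\kappa_v$ is the valency in $\Gamma$. The tree $\Gamma$ has the
following properties.
\begin{enumerate}
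\item[(P1)] Its ends are its $r\ge2$ arrowheads. The weights at each node,
including $d_v$, are positive and pairwise coprime.
\item[(P2)] Each $B_v$ lies in $\mathcal B$, and at most one is nontrivial. If
$\kappa_v=2$, then $d_v\ge2$ or $B_v$ is nontrivial.
\item[(P3)] For $i\ne j$, the ratio $\rho_{ij}(v)=\ell_{v,i}/\ell_{v,j}$
increases strictly along the path from $i$ to $j$.
\end{enumerate}
Property (P3) holds because
$\rho_{ij}(v)=b_i\alpha(v\wedge i)/b_j\alpha(v\wedge j)$.

\begin{lemma}\label{positive}
Let $\Gamma$ and $\Gamma'$ be labelled trees satisfying {\rm(P1)--(P3)}, with
linking numbers defined by the product rule and $\Sigma$ defined by
\eqref{core}. If they have the same $m_{ij}$ and the same $\Sigma$, then they
are equal, except possibly for the knot $B_v$ at one node.
\end{lemma}

\begin{proof}
By the product rule, $\rho_{ij}$ takes the same value at a node off the path
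from $i$ to $j$ as at the nearest node of that path. At the node where the path
to a third arrowhead $k$ leaves, this value is $m_{ik}/m_{jk}$. A node of
valency $2$ on the path shares its value with no other node, and its factor in
\eqref{core} is not a square, by Lemma \ref{knots}(iii). So the set of values
of $\rho_{ij}$ on the path is
\[
R_{ij}=\{\ell_i/\ell_j:\ell\in\Sigma\}\cup\{m_{ik}/m_{jk}:k\ne i,j\}.
\]
This set is the same for $\Gamma$ and $\Gamma'$.

Let $v$ be the node adjacent to $i$. Let $w_i$ be the weight on the edge from
$v$ to $i$, and let $W$ be the product of all weights at $v$, including $d_v$.
Then $\ell_{v,i}=W/w_i$ and $\ell_{v,j}=w_im_{ij}$ for $j\neq i$, so
\[
m_{ij}\min R_{ij}=\frac{W/w_i}{w_i}.
\]
This fraction is in lowest terms. Hence $w_i$, $W$ and $\ell_v$ are the same
for the two trees.

We argue by induction on the number of nodes of $\Gamma$. Any two nodes lie on
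a path between two arrowheads. So if $\Gamma$ has at most one node, the sets
$R_{ij}$ show that $\Gamma'$ has equally many. The weights then agree,
including $d_v=W/\prod w_i$, and we are done.

Otherwise at least two nodes of $\Gamma$ are adjacent to only one other node.
Choose one of them, $v$, with $B_v$ trivial. Let $I$ be the set of its
arrowheads and $J$ the set of the others. Take $i\in I$ and $j\in J$. The path
to $k$ leaves the path from $i$ to $j$ at its first node exactly when
$m_{ik}/m_{jk}=\min R_{ij}$. In $\Gamma$ this happens precisely for
$k\in I-\{i\}$, so the same is true in $\Gamma'$. It follows that in $\Gamma'$
the arrowheads of $I$ are adjacent to one node $v'$, which has just one further
edge.

We know that $v$ and $v'$ have the same $w_i$, the same $W$ and the same vector
$\ell$. They are the only nodes at which $\rho_{ij}$ is minimal, so their
factors in \eqref{core} agree up to squares. With $s=t^{\ell/d_v}$ and
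$s'=t^{\ell/d_{v'}}$, this says that
\[
\Delta_{B_{v'}}(s')\,\frac{s-1}{s'-1}
\]
is a square up to a unit. The factor $s-1$ must then be matched by another
factor, so $s=(s')^\lambda$ for an integer $\lambda\ge1$. By Lemma
\ref{knots}(iii), $\lambda=1$ and $B_{v'}$ is trivial. So $d_v=d_{v'}$, and the
weights $w$ on the remaining edges of $v$ and $v'$ agree as well.

In each tree replace this node and its arrowheads by a single arrowhead $*$.
For $i\in I$ put $h_i=W/(w_iw)$. Then $m_{ij}=h_im_{*j}$ for $j\in J$, and
$\ell_{u,i}=h_i\ell_{u,*}$ for each remaining node $u$. So the smaller trees
satisfy (P1)--(P3) and have the same linking numbers and the same $\Sigma$. The
induction hypothesis completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\Omega$ and $\Omega'$ be admissible with the same data. We use induction
on $r$ and, for fixed $r$, on the total number of nodes in the two diagrams.

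\emph{Case 1: one of the diagrams has a negative tip.} By Lemma \ref{tips} we
may assume, at the cost of at most one node, that $K_1$ and $K'_1$ both have
negative tips with the same weights $(p,q)$. Replace each tip, with its leaf
and arrowhead, by an arrowhead. This gives admissible diagrams of links
$\tilde L$ and $\tilde L'$. Their data agree, because the $m_{1j}$ are divided
by $p$, the signatures are related by \eqref{cable}, and
\[
\Delta_L(t)=\Delta_{\tilde L}(t_1^p,t_2,\dots,t_r)\,[p](t^\Lambda).
\]
By induction $\tilde L$ and $\tilde L'$ are isotopic, and cabling the first
component recovers $L$ and $L'$.

\emph{Case 2: there is no negative tip, but some $m_{ij}\le0$.} Fix such an $i$
and let $Z=\{i\}\cup\{j:m_{ij}\le0\}$. In either diagram, $Z$ is the set of
arrowheads beyond the first node with $\alpha\le0$ on the path to $i$. Since
$\alpha_0>0$, there is some $k\notin Z$. By \eqref{lk}, for distinct
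$j,j'\in Z$ the number $m_{jj'}/(m_{jk}m_{j'k})$ is a fixed positive multiple
of $\alpha(j\wedge j')$. Renumber so that it is least for the pair $1,2$, and
so that $a:=m_{2k}/m_{1k}\ge1$.

In either diagram consider the node $1\wedge2$. By minimality no two arrowheads
separate beyond it. If there were a node beyond it, a last such node would be a
negative tip. So $1$ and $2$ are adjacent to $1\wedge 2$, and by the product
rule their edges have weights $a$ and $1$. Thus $K_2$ is an $(a,m_{12})$-cable
around $K_1$, in a tubular neighbourhood of $K_1$ that misses the other
components. The same holds for $K'_2$ and $K'_1$.

Deleting the arrowhead $2$ leaves admissible diagrams, and their data agree.
Indeed, \eqref{alex} shows that $\Delta_{L-K_2}$ is obtained by setting $t_2=1$
in $\Delta_L$ and dividing by $\prod_{j\ne2}t_j^{m_{2j}}-1$, and no factor
becomes zero. By induction $L-K_2$ and $L'-K'_2$ are isotopic, and hence so are
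$L$ and $L'$.

\emph{Case 3: there is no negative tip and all $m_{ij}>0$.} A node with no node
beyond it is a tip or has the form $i\wedge j$, so it has $\alpha>0$. Hence all
$q_v$ are positive in both diagrams. By Lemma \ref{positive}, $\Gamma$ and
$\Gamma'$ differ at most in the knots $B$ and $B'$ at one node. If both are
trivial we are done. Otherwise, say, $B$ is nontrivial, and the node is $v_0$
in $\Omega$. Then $L$ and $L'$ are satellites of $B$ and $B'$ with the same
pattern, and $K_1$ and $K'_1$ arise from $B$ and $B'$ by the same cablings. By
\eqref{cable}, $\sigma_B(n\theta)=\sigma_{B'}(n\theta)$ for some $n\ge1$. By
Lemma \ref{knots}(ii), $B$ and $B'$ are isotopic, and hence so are $L$ and
$L'$.
\end{proof}

\section{Proof of Theorem \ref{high}}

Put $u=x+y$, and consider the plane curves $V_k=P_k^{-1}(0)$, where
\[
P_0=y^2-u(u^3-1),\qquad P_1=(xy-1)^2-4y(y^2-y+1).
\]
The hypersurfaces are $V_k\times\C^{n-2}\subset\C^n$.

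The fibres of $P_0$ near $0$ are double covers of the $u$-line with four
distinct branch points. So $V_0$ is nonsingular and irreducible,
$\chi(V_0)=-2$, and $P_0$ is a trivial fibration near $0$, on $\C^2$ and hence
on $\C^n$. Thus $V_0\times\C^{n-2}$ is regular at infinity.

For $c\ne1$, the substitution $z=xy-1$ identifies $P_1^{-1}(c)$ with
\[
\{(y,z): z^2=4y(y^2-y+1)+c,\ y\ne0\}.
\]
For small $c$ this is a nonsingular affine cubic with one point removed if
$c=0$, and with two points removed otherwise. So $V_1$ is nonsingular and
irreducible with $\chi(V_1)=-2$, while the nearby fibres have Euler
characteristic $-3$. A polynomial is a trivial fibration near any nonsingular
fibre that is regular at infinity, as one sees by patching trivializing vector
fields. Hence $V_1\times\C^{n-2}$ is not regular at infinity.

It remains to compare the links. In the coordinates $(u,y)$ both polynomials
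are monic in $y$, and on the line $u=0$ they restrict to $y^2$ and $(y-1)^4$.
So each $V_k$ is a finite branched cover of the $u$-line, totally ramified at a
nonsingular point over $u=0$. Over a small disk about $0$ it is therefore an
unknotted disk in a bidisk. As the base disk grows, bands are attached at the
remaining branch points, as in \cite{R2}. There are three bands, because
$\chi(V_k)=-2$. Thus, for a large bidisk $B^4$, the pair $(B^4,V_k\cap B^4)$ is
the trivial disk pair with three bands attached in a collar.

The link at infinity of $V_k\times\C^{n-2}$ is the boundary of the product of
this pair with $D^{2n-4}$. Taking the product adds a positive definite
quadratic form to the radial Morse function, so it preserves the number and
indices of the handles. Each link is therefore obtained from the unknotted
$S^{2n-3}\subset S^{2n-1}$ by three successive surgeries along $1$-handles
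compatible with the orientation.

The outcome of such surgeries is unique, by the argument used for surfaces in
\cite{Bo}. Let $M\subset S^{2n-1}$ be a closed connected oriented submanifold
of codimension $2$ whose exterior $X$ has $\pi_1(X)=\Z$, generated by a
meridian. The core of a $1$-handle is an arc in $X$ with its ends on
$\partial X$. Since $\partial X$ is connected and
$\pi_1(\partial X)\to\pi_1(X)$ is onto, any two such arcs are homotopic through
such arcs. They are isotopic because $\dim X\ge5$. A thin handle with a given
core is determined by its unit normal field along the core, and the orientation
prescribes this field at the two ends. The field is a path in the simply
connected sphere $S^{2n-3}$, so it is unique up to homotopy. The surgery is
therefore the connected sum of $M$ with a standardly embedded
$S^1\times S^{2n-4}$, and the result satisfies the same hypotheses as $M$.
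Applying this three times shows that the two links are isotopic. \qed

\end{document}
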